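# Exact cumulant tests of tree structure in energy cascade models of turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Translationally invariant cumulants of the logarithmic energy dissipation are known for a chain of dyadic cascades. We calculate them for arbitrary homogeneous arrangements of eddies and show that fourth order is the lowest which detects whether eddies are nested. At this order, a parameter-free three-point sum rule holds if and only if the eddies form a tree. The two-point cumulants of every tree obey a sharp inequality, saturated precisely by regular trees. Continuous cascades violate both relations. In a mean-square sense, no tree comes closer to a continuous cascade than the dyadic one.

---

The picture of eddies breaking up into smaller eddies underlies most statistical models of the energy dissipation $\varepsilon$ in fully developed turbulence [1]. Discrete multiplicative cascades implement it literally, on a tree. Continuous cascades [2,3] have no tree and yet reproduce the same multifractal scaling, and multiplier distributions have been found not to separate discrete from continuous implementations [4]. An earlier test of tree structure looks for a scaling transition in two-point moments [5]. This transition is asymptotic in the scale ratio and, for independent weights, requires moments of negative order [6].

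Building on the generating function of Ref. [7], Eggers, Dziekan and Greiner [8] calculated the translationally invariant two-point cumulants $\overline C_{r,1}$ and $\overline C_{2,2}$ of $\ln\varepsilon$ for a chain of dyadic cascades. They proposed these as probes of both the cascade generator and the tree. Later work added cumulant ratios [9], two-point moments of all orders and a comparison with data [6]. All of it presupposes one particular tree, so that a failed fit cannot rule out other trees. Nor, as we shall see, does a successful fit of $\overline C_{r,1}$ establish any nesting.

In this letter we leave the geometry arbitrary. We derive a necessary and sufficient condition for tree structure and optimal two-point bounds, all of them independent of the generator. The condition and the pointwise bounds are exact for cascades of finite length. To our knowledge they have no counterpart in earlier work.

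The models are constructed as follows. For each generation $j=1,\dots,J$, the line is divided into bounded half-open intervals, called eddies, of which finitely many meet any bounded region. The $J$ partitions together form the *geometry*. It is random, and we require only that its distribution be translationally invariant. Every eddy of generation $j$ carries a weight drawn from a generator $p_j(q)$, independently of the geometry and of all other weights. With $q_j(x)$ the weight covering $x$, the field is

$$
\varepsilon(x)=\prod_{j=1}^J q_j(x). \tag{1}
$$

We write $Q_j(\lambda)=\ln\langle q^\lambda\rangle$ and $c_n^{(j)}$ for the cumulants of $\ln q$. These are assumed finite to the order used, with $c_2^{(j)}>0$. Correlated weights are treated later.

Two eddies *cross* if they overlap and neither contains the other. The geometry is a *tree* if, with probability one, no two eddies cross. Branching numbers and eddy lengths may be random and correlated in any way, so that line cuts through three-dimensional hierarchies of convex cells are included. The chain of Ref. [8] is the tree with eddy lengths $L/2^j$, finest length $\eta=L/2^J$, one common uniformly distributed offset, and $p_j=p$.

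At fixed geometry the eddies $I$ contribute independently, as in Ref. [7]. Denoting the average over geometries by a bar, we have

$$
\Big\langle\prod_i\varepsilon(x_i)^{\lambda_i}\Big\rangle
=\overline{\exp\sum_I Q_{j(I)}\Big(\sum_{x_i\in I}\lambda_i\Big)} . \tag{2}
$$

Let $\chi_j(x,y)$ be 1 if $x$ and $y$ share an eddy of generation $j$, and 0 otherwise. For two points at distance $d$, the logarithm of (2) is

$$
\sum_j\big[Q_j(\lambda_1)+Q_j(\lambda_2)\big]+\ln\overline{\exp\sum_j\chi_j\Delta_j},
\qquad
\Delta_j=\sum_{r,s\ge1}c^{(j)}_{r+s}\frac{\lambda_1^r\lambda_2^s}{r!\,s!}. \tag{3}
$$

For a scale-independent generator, only the number $N=\sum_j\chi_j$ of shared eddies enters. Expanding in its cumulants gives all orders at once,

$$
\overline C_{r,s}(d)=\sum_{k=1}^{\min(r,s)}\frac{r!\,s!}{k!}\,\langle N^k\rangle_c
\sum\prod_{i=1}^k\frac{c_{r_i+s_i}}{r_i!\,s_i!}, \tag{4}
$$

where the inner sum runs over positive integers with $\sum r_i=r$ and $\sum s_i=s$.

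The geometrical averages follow from a standard identity of Palm theory [10]. Take any homogeneous partition into bounded intervals, and let $I(0)$ be the cell containing the origin and $\ell$ its length. For a bounded quantity $F(x)$ determined by the geometry as seen from $x$,

$$
\overline{\frac1\ell\int_{I(0)}F(x)\,dx}
=\int dx\;\overline{\chi(0,x)F(x)/\ell}
=\int dx\;\overline{\chi(-x,0)F(0)/\ell}
=\overline{F(0)}. \tag{5}
$$

In other words, the origin lies uniformly within its cell. Hence $\overline{\chi_j}=\overline{(1-d/\ell_j)_+}$, where $\ell_j$ is the length of the eddy of generation $j$ at the origin and $a_+=\max(a,0)$.

For the dyadic chain, with $d$ in units of $\eta$, the ultrametric distance $D$ therefore satisfies $P(D\le k)=(1-d/2^k)_+$. With $A=\lceil\log_2d\rceil$, differencing gives

$$
P(D=A)=1-d/2^A,\qquad P(D=k)=d/2^k\quad(A<k\le J), \tag{6}
$$

which is the distribution found empirically in Ref. [8].

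For general geometry, the terms of (3) linear in $\lambda_2$ yield

$$
\overline C_{r,1}(d)=\sum_jc^{(j)}_{r+1}\,\overline{(1-d/\ell_j)_+}. \tag{7}
$$

The centred field $\xi_x=\ln\varepsilon(x)-\sum_jc_1^{(j)}$ has mean zero at every fixed geometry. Its cumulants of second and third order, at any points, are thus plain averages of those at fixed geometry. They again have the form (7), with $d$ the distance between the outermost points.

Eq. (7) involves each generation separately. If the generations of a tree are shifted independently of one another, the nesting is destroyed and (7) is unchanged. *Neither the $\overline C_{r,1}$ nor any cumulant of order three or less can detect a tree.*

We therefore turn to fourth order. At fixed geometry, the covariance of $\xi_x$ and $\xi_y$ is

$$
T_{xy}=\sum_jc_2^{(j)}\chi_j(x,y),\qquad T_{xx}=\sigma^2=\sum_jc_2^{(j)}. \tag{8}
$$

We abbreviate $T(d)=T_{0d}$ and $C(d)=\overline C_{1,1}(d)=\overline{T(d)}$.

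Let $X_1,\dots,X_4$ be linear combinations of the $\xi_x$, with covariances $K_{ik}$ and fourth cumulant $\kappa$ at fixed geometry. Their fourth moment at fixed geometry is $\kappa+K_{12}K_{34}+K_{13}K_{24}+K_{14}K_{23}$. Averaging this and subtracting the three products of averaged covariances gives a special case of Brillinger's formula [11],

$$
\langle X_1,X_2,X_3,X_4\rangle_c=\overline\kappa+\mathrm{cov}(K_{12},K_{34})+\mathrm{cov}(K_{13},K_{24})+\mathrm{cov}(K_{14},K_{23}), \tag{9}
$$

where cov refers to the random geometry.

For three points $x<y<z$, consider the measurable cumulant

$$
\Omega(x,y,z)=\langle\,\xi_x,\;\xi_z,\;\xi_x-\xi_y,\;\xi_z-\xi_y\,\rangle_c . \tag{10}
$$

An eddy contributes to $\kappa$ only if its weight enters all four arguments. But an interval containing $x$ and $z$ also contains $y$, so that its weight cancels in the differences. Hence $\kappa=0$.

Now put $w=T_{xz}$, $u=T_{xy}-w$ and $v=T_{yz}-w$. The six covariances are

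$$
\begin{aligned}
K_{12}&=w, & K_{34}&=\sigma^2-u-v-w,\\
K_{13}&=\sigma^2-u-w, & K_{24}&=\sigma^2-v-w,\\
K_{14}&=-u, & K_{23}&=-v .
\end{aligned}
$$

Since $\sigma^2$ is not random, all terms containing $w$ cancel in (9), leaving

$$
\Omega=2\,\overline{uv}-2\,\overline u\;\overline v. \tag{11}
$$

Here $u$ is the sum of $c_2^{(j)}$ over the eddies containing $x$ and $y$ but not $z$. Likewise, $v$ is the sum over those containing $y$ and $z$ but not $x$. Thus $uv\ge0$, and $uv>0$ requires one eddy of each kind, which is a crossing pair. Conversely, any crossing pair makes $uv>0$ for some rational $x<y<z$, and there are only countably many such triples. So $\overline{uv}$ vanishes for all triples exactly when the geometry is a tree.

Since $\overline u$ and $\overline v$ are differences of $C$, we arrive at our first main result. *For every homogeneous geometry and all generators,*

$$
\boxed{\;\Omega(x,y,z)\;\ge\;-2\,\big[C(y-x)-C(z-x)\big]\,\big[C(z-y)-C(z-x)\big]\;} \tag{12}
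$$

*with equality for all $x<y<z$ if and only if the geometry is a tree.*

We call the equality the tree sum rule. Both of its sides are observable, and it contains no integral length, branching ratio or scaling exponent. Its defect $2\,\overline{uv}$ is a weighted count of crossing pairs of eddies. The mechanism is the familiar isosceles property of ultrametric triangles [12]; what (10) adds is that the generator drops out.

The sum rule also covers the non-factorised generators of Ref. [8]. Let each generation refine the previous one, with at most two daughters per eddy. Let the weights of two daughters be drawn from an arbitrary $p_j(q_L,q_R)$ with both marginals equal to $p_j$. Different sets of daughters, and different eddies of the top generation, remain independent. The mean and variance at fixed geometry are still constant, so that (9) and the six covariances are unchanged, with $T$ the covariance at fixed geometry.

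If $x,y,z$ never separate, or lie in three different top eddies, then $\kappa=u=v=0$. Otherwise, at their first separation, one eddy contains $y$ and exactly one outer point, say $x$. The difference $\xi_x-\xi_y$ is then generated entirely inside this eddy. None of the independent contributions to the field enters both $\xi_x-\xi_y$ and $\xi_z$, so that $\kappa=0$ and $v=0$. The other case is symmetric. *On binary trees, the sum rule therefore holds for arbitrarily correlated sibling weights.*

Returning to independent weights, we next ask what two points can reveal. The cumulants $\overline C_{2,2}$ and $\overline C_{3,1}$ have the same $\kappa=\sum_jc_4^{(j)}\chi_j$. By (9),

$$
W(d)\equiv\overline C_{2,2}(d)-\overline C_{3,1}(d)=2\,\mathrm{var}\,T(d). \tag{13}
$$

In a tree, the eddies containing any point $y$ are ordered by inclusion. For any three points it follows that

$$
T_{xz}\ge\min(T_{xy},T_{yz}). \tag{14}
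$$

For $0\le t<\sigma^2$, the relation $T_{xy}>t$ hence defines a homogeneous partition, which becomes finer as $t$ grows. Its cells are eddies, and every eddy is such a cell for some $t$. Let $\ell(t)$ be the length of the cell at the origin. From (5),

$$
P\big(T(d)>t\big)=\overline{\big(1-d/\ell(t)\big)_+},\qquad
-C'(x)=\int_0^{\sigma^2}\!dt\;\overline{\mathbf 1[\ell(t)>x]/\ell(t)}, \tag{15}
$$

the second relation holding for almost all $x$.

Take $a=\ell(t)$ and $b=\ell(t')$ from two *independent* copies of the geometry, and define

$$
g(a,b)=(1-d/a)_+\,\min(1,d/b).
$$

Writing $T=\int_0^{\sigma^2}\mathbf 1[T>t]\,dt$, we find

$$
\mathrm{var}\,T(d)=2\iint_{t'<t}P(T>t)\,P(T\le t')\,dt\,dt'
=2\iint_{t'<t}\overline{g(a,b)}\,dt\,dt'. \tag{16}
$$

On the other hand, squaring the second relation in (15) and integrating gives

$$
d\int_d^\infty C'(x)^2dx
=2\iint_{t'<t}\overline{\frac{d\,(\min(a,b)-d)_+}{ab}}\,dt\,dt'
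=2\iint_{t'<t}\overline{g\big(\min(a,b),\max(a,b)\big)}\,dt\,dt'. \tag{17}
$$

The two integrands agree when $a\le b$. When $a>b$, their difference is $g(a,b)-g(b,a)=\min(1,d/b)-\min(1,d/a)\ge0$. This gives the second main result. *For every tree and every $d>0$,*

$$
\boxed{\;\overline C_{2,2}(d)-\overline C_{3,1}(d)\;\ge\;2d\int_d^\infty\overline C{}'_{1,1}(x)^2\,dx\;} \tag{18}
$$

Equality requires $\max(a,d)\le\max(b,d)$ with probability one for almost all $t'<t$. Now $T$ has only finitely many possible values, and $\ell(t)$ is constant between them. Choose $t'$ and $t$ in the same gap between such values. Then $a$ and $b$ are independent and identically distributed, which forces $\max(\ell(t),d)$ to be non-random. This condition is also sufficient, because $\ell(t)$ is non-increasing.

A homogeneous partition with non-random cell length is a periodic grid with uniform offset, and nested grids have integer length ratios. *Equality in (18) thus holds if and only if the tree is regular at all scales above $d$.*

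In that case (15) shows that $C$ has a kink at each eddy length above $d$. The jump in slope equals the variance carried by that level divided by the length. In particular, a tree which shares the function $C$ of the dyadic chain, and its value of $W$ at the single distance $\eta$, *is* the dyadic chain at all scales above $\eta$. The formula for $\overline C_{2,2}$ in Ref. [8] is, for factorised generators, a case of equality in (18).

Eddies of non-convex shape need not cut a line in intervals. For trees made of arbitrary sets, (13) and (14) remain valid, and they suffice for a slightly weaker bound. Put $C_n=C(nd)$ and suppose that this sequence is convex, which can be checked on data. Eq. (14) implies

$$
\big(t-T(nd)\big)_+\le\sum_{i=1}^n\big(t-T_{(i-1)d,\,id}\big)_+ ,
$$

the standard estimate for extremes of dependent variables [13]. Averaging gives $\overline{(t-T(d))_+}\ge(t-C_n)/n$ for all $n$.

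Let $T_*$ take the value $\theta_n=(n+1)C_n-nC_{n+1}$ with probability $1/[n(n+1)]$, for $n\ge1$. By convexity the $\theta_n$ are non-increasing, and

$$
\sum_{k\ge n}\frac{t-\theta_k}{k(k+1)}=\frac{t-C_n}{n}.
$$

Therefore $T_*$ has mean $C_1$, and

$$
\overline{(t-T_*)_+}=\sup_n\frac{t-C_n}{n}\le\overline{(t-T(d))_+}.
$$

Integrating over $t$, up to a common upper bound of $T_*$ and $T(d)$, shows that $\mathrm{var}\,T(d)\ge\mathrm{var}\,T_*$. Finally,

$$
\frac{\theta_n^2}{n(n+1)}=(C_n-C_{n+1})^2+\frac{C_n^2}{n}-\frac{C_{n+1}^2}{n+1},
$$

and summing over $n$ yields, *for trees with eddies of any shape,*

$$
W(d)\ge2\sum_{n\ge1}\big[C(nd)-C((n+1)d)\big]^2 . \tag{19}
$$

The dyadic chain attains (19) at $d=2^k\eta$, since its $C$ is linear between multiples of such $d$. For a logarithmic law $C(d)=\mu\ln(d_0/d)$ extending over a long range above $d$, the bounds (18) and (19) tend to $2\mu^2$ and $2\mu^2\sum_n\ln^2(1+1/n)\approx1.95\mu^2$ respectively.

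We now return to eddies that are intervals. Regular trees have kinks in $C$, so that a smooth logarithmic law is incompatible with equality in (18). To find how close a tree can come to such a law with $W=0$, define

$$
E=\frac1{\ln(d_2/d_1)}\int_{d_1}^{d_2}\Big\{W(d)+2\big[C(d)-\mu\ln(d_0/d)\big]^2\Big\}\,d\ln d . \tag{20}
$$

We shall show that, with $\gamma=(\ln2)^2/12$, *every tree satisfies*

$$
\boxed{\;E\ge\big[2+2\gamma-o(1)\big]\mu^2\;} \tag{21}
$$

*and that the dyadic chain attains the constant $2+2\gamma\approx2.080$.* The term $o(1)$ depends only on $d_2/d_1$ and vanishes as this ratio grows.

Measure $T$ in units of $\mu$ and lengths in units of $d_0$, and put $d=e^{-\alpha}$ with $\alpha_1\le\alpha\le\alpha_2$. By (13), the integrand of (20) is $2\,\overline{(T-\alpha)^2}$.

Let $e^{-\rho(t)}$ be the distance from the origin to the right end of its cell at level $t$. We take $\rho=-\infty$ for $t<0$ and $\rho=+\infty$ for $t\ge\sigma^2$. Then $T(e^{-\alpha})>t$ if and only if $\alpha>\rho(t)$. Thus $t$ lies between $\alpha$ and $T(e^{-\alpha})$ precisely when $\alpha$ lies between $t$ and $\rho(t)$. Integrate $2|t-\alpha|$ over this region in both orders, keeping only $\alpha_1+M\le t\le\alpha_2-M$ and $|t-\alpha|\le M$ in the second. This gives

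$$
\int_{\alpha_1}^{\alpha_2}(T-\alpha)^2d\alpha\ge\int_{\alpha_1+M}^{\alpha_2-M}\min\{(t-\rho(t))^2,M^2\}\,dt. \tag{22}
$$

By (5), $e^{-\rho(t)}=U\ell(t)$, with $U$ uniform on $(0,1)$ and independent of $\ell(t)$. Hence

$$
t-\rho(t)=Y_t+(1+\ln U),\qquad Y_t=t+\ln\ell(t)-1,
$$

and $1+\ln U$ has mean 0 and variance 1.

At fixed $Y_t=Y$, the mean of the integrand on the right of (22) is continuous on $[-\infty,\infty]$ and increases to $1+Y^2$ as $M\to\infty$. Apply Dini's theorem to its minimum with 2. This shows that the mean is at least $1+\min(Y^2,1)-\delta_M$, with $\delta_M\to0$ independently of $Y$.

It remains to bound the time average of $\min(Y_t^2,1)$, which we do with a verification function, as in optimal control. Let

$$
h(Y)=\tfrac13Y^3-\gamma Y\qquad\text{for }-0.6\le Y\le2\sqrt\gamma,
$$

continued by constants on both sides. Its maximum is $h(2\sqrt\gamma)<0.006$ and its minimum is $h(-0.6)\approx-0.048$. Almost everywhere,

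$$
h'(Y)\le\min(Y^2,1)-\gamma. \tag{23}
$$

Moreover, $f(a)=a\,h(\ln a)$ satisfies $f(a)+f(b)\le f(a+b)$ for all $a\ge b>0$. With $Y=\ln(a+b)$, there are three cases.

(i) If $Y\ge2\sqrt\gamma$, the claim follows because $h(Y)$ is the maximum of $h$.

(ii) If $\ln b\le-0.6$, then $f(b)=b\,h(-0.6)$, and it suffices that $f'=h+h'\ge h(-0.6)$ almost everywhere. This is clear where $h$ is constant. At a point $s$ of the cubic range, $h(s)+h'(s)\ge0.8s^2-\gamma s-\gamma>-0.041$.

(iii) Otherwise $a$ and $b$ lie between $e^{-0.6}$ and $e^{2\sqrt\gamma}-e^{-0.6}<1$. There $f$ is concave, since $h'(s)+h''(s)=s^2+2s-\gamma<0$ for $-0.6<s<0$. Hence $f(a)+f(b)\le(a+b)\,h(Y-\ln2)$. Both $Y$ and $Y-\ln2$ are in the cubic range, and

$$
h(Y)-h(Y-\ln2)=\ln2\,\big(Y-\tfrac12\ln2\big)^2\ge0 .
$$

Now $Y_t$ grows at unit rate, except for jumps at finitely many fixed values of $t$, where cells split. By (5), the origin falls into a daughter of relative length $\pi_i$ with probability $\pi_i$. The inequality for $f$ gives $\sum_i\pi_ih(Y+\ln\pi_i)\le h(Y)$, so that no splitting increases $\overline{h(Y_t)}$. The same holds for the jumps from $+\infty$ at $t=0$ and to $-\infty$ at $t=\sigma^2$, because $h$ takes its extreme values there.

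Integrating (23) between the jumps therefore gives

$$
\int_{t_1}^{t_2}\overline{\min(Y_t^2,1)}\,dt\ge\gamma\,(t_2-t_1)-0.06 .
$$

The mean of (22) is thus at least $(\alpha_2-\alpha_1-2M)(1+\gamma-\delta_M)-0.06$. Choosing $M=\sqrt{\alpha_2-\alpha_1}$ proves (21).

For the dyadic chain, put $\mu=c_2/\ln2$ and $\phi=d/(2^A\eta)\in(\frac12,1]$. Up to corrections which are integrable in $\ln d$, eq. (6) gives

$$
W=2c_2^2\,(6\phi-4\phi^2),\qquad C=\mu\big[\ln(L/d)+\ln\phi-2\phi\ln2\big].
$$

Take $d_1=\eta$, $d_2=L$ and $d_0=L/(e\sqrt2)$, and let $J\to\infty$. Averaged over $\ln\phi$, the two terms in (20) become $3\mu^2\ln2$ and $(2+2\gamma-3\ln2)\mu^2$. Their sum is the constant in (21).

To illustrate these relations, we compare three kinds of model by means of the ratio

$$
\Theta(d)=-\frac{\Omega(0,d,2d)}{2\,[C(d)-C(2d)]^2}.
$$

Firstly, every tree has $\Theta=1$ wherever the denominator is nonzero. For the dyadic chain with $\eta\le d\le L/2$, eq. (7) and the sum rule give

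$$
\Omega(0,d,2d)=-2c_2^2\,(1-2d/L)^2,
$$

without log-periodic modulation. The binomial, lognormal and beta generators of Ref. [8] have $c_2=0.159$, $0.176$ and $0.201$. For $d\ll L$ they yield $\Omega=-0.050$, $-0.062$ and $-0.081$, comparable in size to the third cumulants $\pm0.05$ by which that paper tells them apart.

Secondly, let the grids of the dyadic chain be shifted independently. All $\overline C_{r,1}$ keep their values, but different generations now contribute independently to $u$ and $v$. For $d=2^k\eta\ll L$, the eddies of lengths $2d,4d,\dots$ contribute to each with probabilities $\frac12,\frac14,\dots$, and no eddy contributes to both. Eq. (11) then gives $\Theta\to\sum_{i\ge1}4^{-i}=\frac13$.

Thirdly, in the continuous cascades of Refs. [2,3], $\ln\varepsilon(x)$ is the integral of an independently scattered noise over a cone attached to $x$. A joint cumulant of given order, when finite, is proportional to the measure of the intersection of the cones. It hence depends only on the outermost points, so that $\Omega=0$, $W=0$ and $\Theta=0$. By (18), no tree with independent weights can reproduce even the two-point distribution of such a cascade, whatever its branching rule and generators.

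Two remarks bear on applications. Independent multiplicative noise whose range of dependence is below the separations used changes none of $C$, $W$ and $\Omega$, because cumulants of independent fields add. Correlated siblings, on the other hand, do affect the two-point tests. In the dyadic chain they add $(1-d/L)(c_{2,2}-c_{3,1})$ to the right of (13), where $c_{r,s}$ are the splitting cumulants of Ref. [8]. For the energy-conserving $p$-model, $c_{2,2}-c_{3,1}=-4c_2^2$, which cancels $W$ at dyadic $d\ll L$. The three-point sum rule is unaffected and should then be used instead.

In summary, translationally invariant cumulants can decide whether a cascade is treelike without any prior choice of tree. Fourth order is necessary for this purpose, and within the models (1) it is sufficient. The sum rule (12) characterises trees, equality in (18) singles out the regular ones, and (21) identifies the dyadic tree of Ref. [8] as an optimal approximation to a continuous cascade.

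Our derivations assume that weights are independent of the geometry and that every point passes through the same sequence of generators. They concern the field itself rather than its box averages. We have not analysed data or estimated sampling errors. Both the effect of box averaging and the record length needed to resolve $\Theta$ should be studied before a measured value is interpreted.
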